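\documentclass[pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Bias}{{\rm Bias}}
\newcommand{\MSE}{{\rm MSE}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Exact precision limit of robust phase estimation\\ in the presence of arbitrary outlier quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how precisely the phase of a coherent state can be estimated when each copy is replaced, with probability $\varepsilon<1/2$, by an arbitrary unknown state.
Put $b=\frac12\sqrt{\ln[(1-\varepsilon)^2/(1-2\varepsilon)]}$.
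For $n$ copies of amplitude $r>b$, the minimax mean square error over all measurements and estimators is $[1+o(1)]\,[\arcsin^2(b/r)+1/(4nr^2)]$.
One strategy attains it without knowing $r$ or the value of $\varepsilon$, whereas every Gaussian measurement falls short when $\varepsilon$ is proportional to $n^{-1/2}$.
The main tool is a quantum counterpart of the median. It has the smallest possible worst-case bias for the displacement and for the covariance matrix of pure Gaussian states, in any number of modes and for all $\varepsilon<1/2$ at once.
\end{abstract}
\maketitle

\section{Introduction}
A source of quantum states sometimes fails, and its user rarely knows what it emits when it does. The state available for measurement is then
\begin{equation}\label{model}
\rho=(1-\varepsilon)\ket{\psi}\bra{\psi}+\varepsilon\sigma ,
\end{equation}
where $\ket\psi$ is the ideal state and $\sigma$ is an unknown outlier quantum state. Since $\sigma$ can imitate a change of $\psi$, part of the estimation error survives however many copies are measured.

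Robust statistics studies the classical form of this problem. Huber showed that the median has the smallest worst-case bias for the center of a normal distribution on the line \cite{huber}, and He and Simpson extended his lower bound to general parametric families \cite{he}. Two difficulties are familiar. The median has efficiency only $2/\pi$ when there are no outliers. Moreover, its standard multivariate versions lose its optimality; Tukey's median, for instance, breaks down at $\varepsilon=1/3$ \cite{chentyler}.

Mototake and Suzuki \cite{ms} brought robust statistics to phase estimation of a coherent state. They applied M-estimators to homodyne data from two quadratures, and compared them numerically through the estimate as a function of $\varepsilon$, which they named the $\varepsilon$-curve. The gamma M-estimator did best for the outliers they simulated. They did not seek the optimal measurement or the precision limit, which they regarded as out of reach when $\sigma$ is unknown.

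The contribution of this paper is to find both, in the worst case over $\sigma$. The answer is expressed by
\begin{equation}\label{bdef}
b(\varepsilon)=\frac12\sqrt{\ln\frac{(1-\varepsilon)^2}{1-2\varepsilon}}\qquad(0\le\varepsilon<1/2).
\end{equation}
First, $b(\varepsilon)$ is the exact minimax bias for the complex amplitude of an $m$-mode coherent state, for every $m$. One estimator attains it for all $\varepsilon$, and similar exact formulas hold for general pure Gaussian states (Theorem~\ref{thm:general} and Corollary~\ref{cor}). With $n$ copies of a contaminated coherent state, the error exceeds $b(\varepsilon)$ by only $O(\sqrt{m/n})$ (Theorem~\ref{thm:finite}). Second, the minimax mean square error (MSE) for the phase is asymptotically
\begin{equation}\label{limit}
L_n(r,\varepsilon)=\arcsin^2\frac{b(\varepsilon)}{r}+\frac1{4nr^2}
\end{equation}
(Theorem~\ref{thm:phase}). The second term is the quantum Cram\'er--Rao bound of the ideal model, so optimal robustness costs no efficiency. Third, no estimator applied to the data of Ref.~\cite{ms} attains the first term (Proposition~\ref{prop:hom}), and no Gaussian measurement attains $L_n$ when $\varepsilon=c/\sqrt n$ (Theorem~\ref{thm:gauss}).

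Several works on corrupted quantum data have appeared since Ref.~\cite{ms}. They treat tomography with corrupted outcomes \cite{abcl}, approximation by product states \cite{adkl}, and the pure state nearest to a mixed Gaussian state \cite{pan}. Two are closest to ours. Koczor \cite{koczor} gave a sharp bound on the distance between $\psi$ and the dominant eigenvector of the state \eqref{model}. That eigenvector is in general outside the model, so the bound does not determine the limit for a parameter. Arulandu, Chen, Chen, Li, and Ma \cite{acclm} gave algorithms that find a pure Gaussian state of nearly maximal fidelity with an arbitrary $\rho$. They also showed that Gaussian measurements can need a number of copies superpolynomial in $m$ for that task. Their input is more general than ours and they control the running time, but maximal fidelity does not give minimax bias (Section~\ref{sec:disc}). To our knowledge, the limits \eqref{bdef} and \eqref{limit} are new, even for one mode.

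The paper is organized as follows. Section~\ref{sec:pre} collects standard facts. Section~\ref{sec:rob} defines the worst-case $\varepsilon$-curve and constructs the least favorable state. Section~\ref{sec:med} finds the optimal curve for pure-state models. Section~\ref{sec:phase} treats phase estimation, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}
Hilbert spaces are separable. We write $\psi$ for the projector $\ket\psi\bra\psi$, and
$T(\psi,\psi')=\sqrt{1-|\langle\psi|\psi'\rangle|^2}$
for the trace distance of pure states. The standard normal density and distribution function are $\phi$ and $\Phi$. The letter $C$ denotes a constant whose value may change from line to line.

\subsection{Pure Gaussian states}
Let $U(\alpha)$ be the displacement operator on $m$ modes, $\ket\alpha=U(\alpha)\ket0$ the coherent state, and $N$ the total photon number. We identify $\mathbb C^m$ with $\mathbb R^{2m}$. A pure Gaussian state has a normal Wigner function with mean $\alpha$ and covariance $V/4$, where $V$ is a positive symplectic matrix. Coherent states have $V=I$. Two such states satisfy \cite{serafini}
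\begin{equation}\label{overlap}
|\langle\psi|\psi'\rangle|^2=(\det\bar V)^{-1/2}\exp\left[-(\alpha-\alpha')^{\sf T}\bar V^{-1}(\alpha-\alpha')\right],\qquad \bar V=\tfrac12(V+V').
\end{equation}
The eigenvalues of $V^{-1}V'$ have the form $e^{\pm2s_1},\dots,e^{\pm2s_m}$, and the invariant distance between the two matrices is
\begin{equation}\label{dV}
d(V,V')=(s_1^2+\dots+s_m^2)^{1/2}.
\end{equation}
Both this space of matrices and Euclidean space are Hadamard manifolds, that is, complete simply connected Riemannian manifolds of nonpositive curvature \cite{bh}. In such a manifold closed balls are compact. If two geodesics of lengths $r_1,r_2$ leave a point in unit directions $u_1,u_2$, the distance $d_{12}$ between their endpoints obeys
\begin{equation}\label{cosine}
d_{12}^2\ge r_1^2+r_2^2-2r_1r_2\,u_1\cdot u_2 .
\end{equation}

\subsection{Random-basis measurement}\label{sec:random}
Let $\Pi$ be a projector of finite rank and $\gamma$ the standard complex normal measure on its range. The operators $\ket g\bra g\gamma(dg)$, together with $I-\Pi$, form a positive operator-valued measure (POVM). Apart from the random length of $g$, this is the measurement in a Haar-random basis used in tomography \cite{guta}. Record $Y=\ket g\bra g-\Pi$ for the outcome $g$, and $Y=0$ for the remaining outcome. Let $\hat\rho$ be the average of $Y$ over $n$ copies of $\rho$.

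Wick's formula gives $\E Y=\Pi\rho\Pi$ and $\int\bra g\rho\ket g^2d\gamma\le2$. For unit vectors $\chi,\chi'$ and integers $p\geq1$, the Cauchy--Schwarz inequality then gives
\[
\int|\langle\chi|g\rangle\langle g|\chi'\rangle|^p\,\bra g\rho\ket g\,d\gamma\le\sqrt{2\,(2p)!}\le\sqrt2\,2^pp!\,.
\]
Thus $\bra\chi Y\ket{\chi'}$ is subexponential. Bernstein's inequality \cite{vershynin} yields, for any fixed vectors $\chi,\chi'$ and any $s>0$,
\begin{equation}\label{bern}
\Pr\left\{|\bra\chi(\hat\rho-\Pi\rho\Pi)\ket{\chi'}|>C\|\chi\|\|\chi'\|\left(\sqrt{s/n}+s/n\right)\right\}\le4e^{-s},
\end{equation}
with an absolute constant $C$.

\section{Robustness of estimation strategies}\label{sec:rob}
\subsection{Worst-case $\varepsilon$-curve}
A model is a set $\cM$ of pure states with a parameter of interest $\lambda(\psi)$ in a metric space $(\Lambda,d)$. The map $\lambda$ need not be injective, so nuisance parameters are allowed. A state $\rho$ has the form \eqref{model} for some $\sigma$ exactly when $\rho\ge(1-\varepsilon)\psi$.

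A \emph{strategy} assigns to each $n$ a POVM on $n$ copies with outcome $\hat\lambda_n\in\Lambda$. This includes adaptive and collective measurements. Its \emph{worst-case $\varepsilon$-curve} is
\begin{equation}
\Bias(\varepsilon)=\inf\left\{x:\ \Pr\nolimits_{\rho^{\otimes n}}\{d(\hat\lambda_n,\lambda(\psi))>x\}\to0\ \text{ for all }\psi\in\cM\text{ and all states }\rho\ge(1-\varepsilon)\psi\right\}.
\end{equation}
This is the largest large-sample deviation of the $\varepsilon$-curve of Ref.~\cite{ms} from the true value. In classical statistics it is called the maximum asymptotic bias.

\subsection{Least favorable state}
We use the odds
\[
\eta=\eta(\varepsilon)=\frac{\varepsilon}{1-\varepsilon},\qquad 1+\eta=\frac1{1-\varepsilon}.
\]
The next lemma is the two-point argument of Refs.~\cite{huber,he}, with the trace distance in place of total variation.

\begin{lemma}\label{lem:two}
Suppose $T(\psi_+,\psi_-)=\eta(\varepsilon)$, and let $P$ project onto the span of $\ket{\psi_\pm}$. Then
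\begin{equation}\label{lfs}
\rho_*=\frac{1-\varepsilon}2(\psi_++\psi_-)+\frac\varepsilon2P
\end{equation}
is a state, and $\rho_*\ge(1-\varepsilon)\psi_\pm$. If $\psi_\pm\in\cM$, every strategy has $\Bias(\varepsilon)\ge\frac12d(\lambda(\psi_+),\lambda(\psi_-))$.
\end{lemma}
\begin{proof}
The case $\varepsilon=0$ is trivial. Otherwise $P$ has rank two, so $\tr\rho_*=1$. On the range of $P$, the operator $\psi_+-\psi_-$ has eigenvalues $\pm\eta$. Hence
\[
\rho_*-(1-\varepsilon)\psi_\pm=\tfrac{1-\varepsilon}{2}\left[\eta P\mp(\psi_+-\psi_-)\right]\ge0 .
\]
For any $x>\Bias(\varepsilon)$, the estimate obtained from $\rho_*^{\otimes n}$ lies within $x$ of both $\lambda(\psi_\pm)$ with probability tending to one. The triangle inequality finishes the proof.
\end{proof}

\section{Pure-state models with outliers}\label{sec:med}
On the real line, a set of diameter $2x$ lies in a ball of radius $x$. This already fails in the plane. To attain the bound of Lemma~\ref{lem:two}, we therefore need a constraint on all the pure states compatible with $\rho$ at once.

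\subsection{An inequality for many compatible states}
For a set $\cM$ of pure states, let $\cT$ consist of the unit vectors
\[
\ket\psi\quad\text{and}\quad\frac{(I-\psi')\ket\psi}{T(\psi,\psi')}\qquad(\psi,\psi'\in\cM,\ \psi'\ne\psi).
\]
Put $\|A\|_\cT=\sup_{\chi,\chi'\in\cT}|\bra\chi A\ket{\chi'}|$. This seminorm is at most the operator norm.

\begin{lemma}\label{lem:many}
Let $\psi_1,\dots,\psi_k\in\cM$, and let $\rho_i\ge(1-\varepsilon_i)\psi_i$ be states with $\varepsilon_i<1$. Suppose $\|\rho_i-\hat\rho\|_\cT\le\delta$ for all $i$ and some operator $\hat\rho$. Then, with $T_{ij}=T(\psi_i,\psi_j)$, every probability vector $\mu$ satisfies
\begin{equation}\label{many}
1+\Big(2\sum_{i,j}\mu_i\mu_jT_{ij}^2\Big)^{1/2}\le(1+12\delta)\sum_i\frac{\mu_i}{1-\varepsilon_i}.
\end{equation}
\end{lemma}

For $\delta=0$ this is close to Montanaro's bound for the square-root measurement \cite{montanaro}. We replace the inverse square root in that measurement by a polynomial of degree one, which makes the inequality stable under errors measured in $\|\cdot\|_\cT$.

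\begin{proof}
Put $\Omega=\sum_i\mu_i\psi_i$, and define $w\ge0$ by
\[
2w^2=1-\tr\Omega^2=\sum_{i,j}\mu_i\mu_jT_{ij}^2 .
\]
The left side of Eq.~\eqref{many} is $1+2w$, and we may assume $w>0$. Let $G=I+(I-\Omega)/w$, so that $\tr\Omega G=1+2w$.

Every eigenvalue $x$ of $\Omega$ satisfies $\tr\Omega^2\le x^2+(1-x)^2$, that is, $x^2-x+w^2\ge0$. Therefore
\[
x(1+w-x)^2-w^2(1+2w)=(x^2-x+w^2)(x-1-2w)\le0 ,
\]
which means $G\Omega G\le(1+2w)I$.

The vector $G\ket{\psi_i}=\ket{\psi_i}+w^{-1}\sum_j\mu_j(I-\psi_j)\ket{\psi_i}$ is a combination of elements of $\cT$. The moduli of its coefficients sum to $a_i=1+w^{-1}\sum_j\mu_jT_{ij}$, and
\[
\sum_i\mu_ia_i^2\le2+2w^{-2}\sum_{i,j}\mu_i\mu_jT_{ij}^2=6 .
\]
Since $\|\rho_i-\rho_1\|_\cT\le2\delta$, we obtain
\[
\sum_i\mu_i(1-\varepsilon_i)\bra{\psi_i}G\ket{\psi_i}^2
\le\sum_i\mu_i\bra{\psi_i}G\rho_iG\ket{\psi_i}
\le\tr(\rho_1G\Omega G)+12\delta\le(1+2w)(1+12\delta).
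\]
The Cauchy--Schwarz inequality now gives
\[
(1+2w)^2=\Big(\sum_i\mu_i\bra{\psi_i}G\ket{\psi_i}\Big)^2\le(1+2w)(1+12\delta)\sum_i\frac{\mu_i}{1-\varepsilon_i}.\qedhere
\]
\end{proof}

\subsection{Quantum median}
Assume that $\Lambda$ is a Hadamard manifold, and that an increasing bijection $h:[0,\infty)\to[0,1)$ has the following properties.
\begin{itemize}
\item[(H1)] $T(\psi,\psi')\ge h\big(d(\lambda(\psi),\lambda(\psi'))\big)$ for all $\psi,\psi'\in\cM$.
\item[(H2)] The functions $t\mapsto h(\sqrt t)^2$ and $x\mapsto\ln h(x)$ are concave.
\end{itemize}
Put $b_h(\varepsilon)=\frac12h^{-1}(\eta(\varepsilon))$. Given an operator $\hat\rho$ and a tolerance $\delta>0$, call $(\psi,\varepsilon)$ a \emph{candidate} if $\psi\in\cM$, $0\le\varepsilon<1/2-12\delta$, and some state $\rho\ge(1-\varepsilon)\psi$ has $\|\rho-\hat\rho\|_\cT<\delta$.

\begin{proposition}\label{prop:median}
There is a point $\hat\lambda\in\Lambda$ such that $d(\hat\lambda,\lambda(\psi))\le b_h(\varepsilon+12\delta)$ for every candidate $(\psi,\varepsilon)$.
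\end{proposition}

We call such a point a \emph{quantum median} of $\hat\rho$. The geometric part of the proof follows the proof of Kirszbraun's extension theorem \cite{kirszbraun,lang}.

\begin{proof}
By compactness it suffices to treat finitely many candidates $(\psi_i,\varepsilon_i)$. Put $\lambda_i=\lambda(\psi_i)$ and $b_i=b_h(\varepsilon_i+12\delta)$. Let $\hat\lambda$ minimize $\max_i[d(\hat\lambda,\lambda_i)-b_i]$, and suppose that the minimum is positive.

Keep only the indices that attain the maximum. For them $r_i=d(\hat\lambda,\lambda_i)>b_i$. Let $u_i$ be the unit vector at $\hat\lambda$ pointing to $\lambda_i$. The convex hull of the $u_i$ contains zero. Otherwise some direction would have positive inner product with every $u_i$, and a small step in that direction would lower the maximum.

Put $\tau_i=h(2r_i)>\eta(\varepsilon_i+12\delta)$, and choose a probability vector $\mu$ with $\sum_i\mu_i\tau_iu_i=0$. With $c_{ij}=u_i\cdot u_j$, Eq.~\eqref{cosine} gives
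\[
d(\lambda_i,\lambda_j)^2\ge\frac{1-c_{ij}}2(r_i+r_j)^2+\frac{1+c_{ij}}2(r_i-r_j)^2\ge\frac{1-c_{ij}}2(r_i+r_j)^2 .
\]
Using (H1), $h(0)=0$, and the two concavity properties in turn, we get
\[
T_{ij}^2\ge\frac{1-c_{ij}}2\,h(r_i+r_j)^2\ge\frac{1-c_{ij}}2\,\tau_i\tau_j .
\]
Consequently
\[
2\sum_{i,j}\mu_i\mu_jT_{ij}^2\ge\Big(\sum_i\mu_i\tau_i\Big)^2-\Big|\sum_i\mu_i\tau_iu_i\Big|^2=\Big(\sum_i\mu_i\tau_i\Big)^2 .
\]
Since $(1+12\delta)/(1-\varepsilon_i)\le1/(1-\varepsilon_i-12\delta)$, Lemma~\ref{lem:many} implies $\sum_i\mu_i\tau_i\le\sum_i\mu_i\eta(\varepsilon_i+12\delta)$. This is a contradiction.
\end{proof}

The inequalities involving $\hat\rho$ and $\delta$ in the definition of a candidate are strict. Hence, for $\hat\rho$ in a finite-dimensional space, the admissible triples $(\hat\rho,\delta,\hat\lambda)$ form a closed set, and $\hat\lambda$ can be chosen measurably.

\begin{theorem}\label{thm:general}
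Under (H1) and (H2), there is one strategy, using single-copy measurements, with $\Bias(\varepsilon)\le b_h(\varepsilon)$ for all $\varepsilon<1/2$. If equality occurs in (H1) at every value of the distance, then every strategy has $\Bias(\varepsilon)\ge b_h(\varepsilon)$ for all $\varepsilon<1/2$.
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:two} for a pair at distance $2b_h(\varepsilon)$ with equality in (H1).

For the upper bound, perform the measurement of Section~\ref{sec:random}, with $\Pi$ projecting onto the first $\lceil n^{1/8}\rceil$ vectors of a fixed orthonormal basis. Output a quantum median of $\hat\rho$ with
\[
\delta=n^{-1/4}+2\left(|1-\tr\hat\rho|+n^{-1/4}\right)^{1/2}.
\]
Apply Eq.~\eqref{bern} with $s=\ln n$ to every matrix entry. With probability tending to one, the operator norm and the modulus of the trace of $\hat\rho-\Pi\rho\Pi$ are both at most $Cn^{1/8}\sqrt{(\ln n)/n}<n^{-1/4}$. Also $\|\rho-\Pi\rho\Pi\|\le2\sqrt{1-\tr\Pi\rho}$, and $\tr\Pi\rho\to1$. It follows that $\delta\to0$ in probability and that $\|\rho-\hat\rho\|<\delta$ with probability tending to one. The true pair $(\psi,\varepsilon)$ is thus a candidate with probability tending to one. The claim follows from the continuity of $b_h$.
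\end{proof}

\subsection{Gaussian states with outliers}
\begin{corollary}\label{cor}
For every number of modes and every $\varepsilon<1/2$, the smallest possible value of $\Bias(\varepsilon)$ is:
\begin{itemize}
\item[(a)] $b(\varepsilon)$ of Eq.~\eqref{bdef}, for the amplitude $\alpha$ of a coherent state in Euclidean distance;
\item[(b)] $\kappa\,b(\varepsilon)$, for the displacement of a pure Gaussian state with unknown $V\le\kappa^2I$, where $\kappa\ge1$ is given;
\item[(c)] $\frac12\,{\rm arcosh}\,[(1-\varepsilon)^2/(1-2\varepsilon)]$, for the matrix $V$ of an arbitrary pure Gaussian state in the distance \eqref{dV}.
\end{itemize}
In each case one strategy attains the value for all $\varepsilon$.
\end{corollary}
\begin{proof}
Note that $1-\eta^2=(1-2\varepsilon)/(1-\varepsilon)^2$.

(a) By Eq.~\eqref{overlap}, (H1) holds with equality for $h(x)^2=1-e^{-x^2}$. The function $1-e^{-t}$ is concave, and $(\ln h)'=x/(e^{x^2}-1)$ is decreasing.

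(b) The determinant factor in Eq.~\eqref{overlap} is at most one, and $\bar V\le\kappa^2I$. Hence we may use $h(x/\kappa)$. Equality holds when $V=V'$ has the eigenvalue $\kappa^2$ in the direction of $\alpha-\alpha'$.

(c) The function $f(t)=\ln\cosh\sqrt t$ vanishes at zero and has the decreasing derivative $\tanh\sqrt t/(2\sqrt t)$. It is thus concave and subadditive. Since $\det\bar V=\prod_k\cosh^2s_k$, we get $|\langle\psi|\psi'\rangle|^2\le1/\cosh d(V,V')$. Equality holds if $\alpha=\alpha'$ and only one $s_k$ is nonzero. Take $h(x)^2=1-1/\cosh x$. Then $h(\sqrt t)^2=1-e^{-f(t)}$ is concave. Also $h(x)^2=\tanh x\,\tanh(x/2)$ is a product of positive concave functions, so its logarithm is concave.
\end{proof}

\subsection{Finite sample size}
For coherent states, a number of copies linear in $m$ suffices to approach the limit. As in Ref.~\cite{acclm}, we begin with a rough robust estimate from heterodyne data.

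\begin{theorem}\label{thm:finite}
For each $\varepsilon_0<1/2$ there is a constant $C$ with the following property. For all $m,t\ge1$ and $n\ge C(m+t)$, there is a two-stage procedure with single-copy measurements such that, for all $\alpha\in\mathbb C^m$, all $\varepsilon\le\varepsilon_0$, and all outlier states,
\begin{equation}\label{finite}
\Pr\left\{|\hat\alpha-\alpha|\le b(\varepsilon)+C\sqrt{(m+t)/n}\right\}\ge1-e^{-t}.
\end{equation}
\end{theorem}
The first term cannot be lowered, by Lemma~\ref{lem:two}. The second has the order of the optimal root mean square error $\sqrt{m/n}$ without outliers \cite{holevo}.

\begin{proof}
All constants depend only on $\varepsilon_0$.

\emph{First stage.} Apply heterodyne detection to $n_0=\lfloor n/2\rfloor$ copies. The outcome $z$ for the ideal state is normal with mean $\alpha$ and covariance $I/2$. Choose $R,a>0$ with $(1-\varepsilon_0)\Phi(\sqrt2R)=1/2+a$. For a unit vector $u$, let $M_u$ be a sample median of $u\cdot z$. Hoeffding's inequality gives $|M_u-u\cdot\alpha|\le R$ except with probability $2e^{-2a^2n_0}$.

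Let $u$ range over a $1/2$-net of the unit sphere with at most $5^{2m}$ points, and let $\alpha_0$ minimize $\max_u|M_u-u\cdot\alpha_0|$. Except with probability $e^{-t}/2$, we have $\max_u|u\cdot(\alpha_0-\alpha)|\le2R$, and so $|\alpha_0-\alpha|\le4R$. After displacing the other copies by $-\alpha_0$, we may assume $|\alpha|\le4R$.

\emph{Second stage.} Let $\cM$ consist of the coherent states in this ball. Up to phases, the elements of $\cT$ are among the unit vectors
\begin{equation}\label{test}
U(\beta)\ket0,\qquad \frac{x}{\sqrt{e^{x^2}-1}}\,U(\beta)\sum_{k\ge1}\frac{x^{k-1}}{k!}\Big(\sum_ju_j\hat a_j^\dagger\Big)^k\ket0 ,
\end{equation}
where $|\beta|\le4R$, $0\le x\le8R$, $|u|=1$, and the $\hat a_j^\dagger$ are the creation operators. These vectors are smooth in $(\beta,x,u)$, including at $x=0$. They are therefore Lipschitz in the parameters, and their photon number has bounded first and second moments. The bounds do not depend on $m$: two parameter triples involve at most four vectors of $\mathbb C^m$, and a passive unitary moves these into the first four modes. Hence the set \eqref{test} has $2^{-k}$-nets with at most $e^{Cm(k+1)}$ points, for all $k\ge0$.

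Measure the remaining copies as in Section~\ref{sec:random}, with $\Pi$ projecting onto $N\le n$. Markov's inequality gives $\|(I-\Pi)\chi\|\le C/\sqrt n$ on $\cT$, so $\|\rho-\Pi\rho\Pi\|_\cT\le C/\sqrt n$. Put $A=\hat\rho-\Pi\rho\Pi$, and let $\chi_k,\chi_k'$ be the points of the $k$th net nearest to $\chi,\chi'$. Then
\[
\bra\chi A\ket{\chi'}=\bra{\chi_0}A\ket{\chi_0'}+\sum_{k\ge1}\left[\bra{\chi_k-\chi_{k-1}}A\ket{\chi_k'}+\bra{\chi_{k-1}}A\ket{\chi_k'-\chi_{k-1}'}\right].
\]
At level $k$ there are at most $e^{Cm(k+1)}$ possible terms, and the differences have norm at most $3\cdot2^{-k}$. Apply Eq.~\eqref{bern} to each term, with $s$ a large constant times $(k+1)(m+t)$. A union bound shows that, except with probability $e^{-t}/2$,
\[
\|A\|_\cT\le C\sum_{k\ge0}2^{-k}(k+1)\sqrt{(m+t)/n}.
\]
Thus $\|\hat\rho-\rho\|_\cT<\delta$ for $\delta$ a constant times $\sqrt{(m+t)/n}$.

Output the quantum median with this tolerance, shifted back by $\alpha_0$. The condition on $n$ ensures $\varepsilon_0+12\delta\le\varepsilon_1=(\varepsilon_0+1/2)/2$. By Proposition~\ref{prop:median}, the error is at most $b(\varepsilon+12\delta)$. Since $b$ is Lipschitz on $[0,\varepsilon_1]$, Eq.~\eqref{finite} follows.
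\end{proof}

\section{Phase estimation of a noisy coherent state}\label{sec:phase}
We now take one mode and the ideal state $\ket{re^{i\theta}}$, with $r$ a nuisance parameter. Differences of phases are reduced to $[-\pi,\pi]$. For a strategy $\hat\theta$, put
\[
\MSE_n(r,\varepsilon)=\sup_{\theta,\sigma}\E(\hat\theta-\theta)^2 .
\]
We abbreviate $b=b(\varepsilon)$ and $B=\arcsin(b/r)$, and note that $rB\ge b\ge\varepsilon/2$. We assume $r>b$. If instead $r\le b$, Lemma~\ref{lem:two} provides a state compatible with two opposite phases, so a worst-case bias of at least $\pi/2$ is unavoidable.

\subsection{Estimation procedure}
The procedure follows the usual two-step scheme of quantum estimation \cite{gillmassar}. Its only input is an upper bound $\varepsilon_0<1/2$ on $\varepsilon$.
\begin{enumerate}
\item Apply Theorem~\ref{thm:finite} with $t=2\ln n$ to $n_1=\lceil n^{7/8}\rceil$ copies. Call the result $\tilde\alpha=\tilde re^{i\tilde\theta}$.
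\item Apply $e^{-i\tilde\theta N}U(-\tilde\alpha)$ to each of the other $n_2=n-n_1$ copies, and measure
\begin{equation}\label{S}
S=\frac1{2i}\left(\ket0\bra1-\ket1\bra0\right),
\end{equation}
where $\ket0,\ket1$ are Fock states. The outcomes are $0$ and $\pm1/2$. Let $\bar S$ be their mean.
\item Output $\theta'=\tilde\theta+\bar S/\tilde r$ if $|\bar S|\le n^{-1/4}$, and output $\tilde\theta$ otherwise.
\end{enumerate}
If $n$ is too small for these steps, or if $\tilde r=0$, the output is arbitrary.

\begin{theorem}\label{thm:phase}
Let ${\cal K}$ be a compact subset of $\{(r,\varepsilon):0\le\varepsilon\le\varepsilon_0,\ r>b(\varepsilon)\}$. There is a constant $C$, depending only on ${\cal K}$ and $\varepsilon_0$, such that the following hold for all $n$ and all $(r,\varepsilon)\in{\cal K}$.
\begin{itemize}
\item[(i)] Every strategy, even one that knows $r$ and $\varepsilon$, has $\MSE_n(r,\varepsilon)\ge(1-Cn^{-1/2})L_n(r,\varepsilon)$.
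\item[(ii)] The procedure above has $\MSE_n(r,\varepsilon)\le(1+Cn^{-1/8})L_n(r,\varepsilon)$.
\end{itemize}
Moreover, the procedure has $\Bias(\varepsilon)=B$, and no strategy has a smaller value.
\end{theorem}
Because the bounds are uniform, $\varepsilon$ may tend to zero with $n$ at any rate. We may assume in the proof that $n$ is large.

\subsection{Lower bound}
Let $\rho_*$ be the state \eqref{lfs} for $\ket{\psi_\pm}=\ket{re^{\pm iB}}$. These two amplitudes are $2b$ apart, so Lemma~\ref{lem:two} applies and gives $\Bias(\varepsilon)\ge B$.

The rotated state $e^{i\varphi N}\rho_*e^{-i\varphi N}$ is compatible with both phases $\varphi\pm B$. Draw $\varphi$ uniformly and put $\Delta=\hat\theta-\varphi$. The average of the two squared errors is $B^2+\Delta^2$ if $|\Delta|\le\pi-B$, and $(\pi-B)^2+(\pi-|\Delta|)^2$ otherwise. In both cases it is at least $B^2+\sin^2\Delta$. Hence
\begin{equation}\label{split}
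\MSE_n\ge B^2+p,\qquad p=\E\sin^2\Delta .
\end{equation}

We bound $p$ by a periodic form of the van Trees argument \cite{gilllevit}. Let $v$ be the variance of $N$ in $\rho_*$, and let $H$ be the photon number of the $n$ copies minus its mean. Write ${\sf M}$ for the POVM of the strategy, and define
\[
\omega_\varphi=e^{i\varphi H}\rho_*^{\otimes n}e^{-i\varphi H},\qquad Z_\varphi=\int\sin[2(\hat\theta-\varphi)]\,{\sf M}(d\hat\theta).
\]
Then $\tr\omega_\varphi H^2=nv$ and $Z_\varphi^2\le\int\sin^2[2(\hat\theta-\varphi)]\,{\sf M}(d\hat\theta)$. The derivative of the periodic function $\tr\omega_\varphi Z_\varphi$ has mean zero. With the Cauchy--Schwarz inequality, this gives
\[
2|1-2p|=\left|\int_0^{2\pi}\tr\big([H,\omega_\varphi]Z_\varphi\big)\frac{d\varphi}{2\pi}\right|\le2\sqrt{nv\,\E\sin^22\Delta}\le4\sqrt{nvp}.
\]
Therefore $1-4p\le4nvp$, that is, $p\ge1/(4nv+4)$.

The range of $P$ has an orthonormal basis of the form \eqref{test} with bounded parameters. Thus
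\[
v\le\tr\rho_*(N-r^2)^2=(1-\varepsilon)r^2+\tfrac\varepsilon2\,\tr P(N-r^2)^2\le r^2+C\varepsilon .
\]
By Eq.~\eqref{split}, $\MSE_n\ge L_n-C(\varepsilon/n+1/n^2)$. Finally, $\varepsilon/n+1/n^2\le2n^{-1/2}(\varepsilon^2+1/n)\le Cn^{-1/2}L_n$. This proves (i).

\subsection{Upper bound}
By Theorem~\ref{thm:finite}, except with probability $n^{-2}$,
\[
|\tilde\alpha-\alpha|\le\ell,\qquad\ell=b+n^{-3/8}.
\]
Condition on such an outcome. The ratio $\ell/r$ stays away from one on ${\cal K}$, so
\begin{equation}\label{first}
\tilde r\ge r-\ell\ge1/C,\qquad|\tilde\theta-\theta|\le\arcsin(\ell/r)\le B+Cn^{-3/8}.
\end{equation}
Step 2 maps the ideal state to the coherent state $\ket z$ with $z=re^{i(\theta-\tilde\theta)}-\tilde r$ and $|z|\le\ell$. It maps $\sigma$ to some state $\sigma'$. Hence
\[
\E\bar S=(1-\varepsilon)e^{-|z|^2}\Im z+\varepsilon\,\tr\sigma'S,\qquad|\varepsilon\,\tr\sigma'S|\le\varepsilon/2\le b .
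\]
We have $\Im z=r\sin(\theta-\tilde\theta)=\tilde r(\theta-\tilde\theta)+O(\ell^2)$ and $\varepsilon\le2\ell$. It follows that, modulo $2\pi$,
\begin{equation}\label{second}
\theta'-\theta=\frac{a+\zeta}{\tilde r},\qquad|a|\le b+C\ell^2,\qquad\zeta=\bar S-\E\bar S ,
\end{equation}
where $a$ is fixed by the conditioning. The variable $\zeta$ has mean zero and variance at most $1/(4n_2)$. By Hoeffding's inequality, $|\zeta|\le n^{-3/8}$ except with probability $n^{-2}$. The two exceptional events add at most $2\pi^2n^{-2}\le CL_n/n$ to the MSE. Outside them we distinguish three cases.

If $b\le n^{-1/4}/4$, then $|\bar S|\le\ell+b+|\zeta|\le n^{-1/4}$, so the output is $\theta'$. Here $\ell^2\le Cn^{-1/4}(b+n^{-1/2})$, and Eq.~\eqref{second} gives
\[
\E(\theta'-\theta)^2\le\frac{(b+C\ell^2)^2+1/(4n_2)}{(r-\ell)^2}\le(1+Cn^{-1/8})L_n .
\]

If $n^{-1/4}/4<b\le n^{-1/8}$, then $\ell\le Cn^{-1/8}$, and both $\ell^2$ and $n^{-3/8}$ are at most $Cn^{-1/8}b$. By Eqs.~\eqref{first} and \eqref{second}, both possible outputs lie within $(1+Cn^{-1/8})B$ of $\theta$.

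If $b>n^{-1/8}$, step 3 moves $\tilde\theta$ by at most $Cn^{-1/4}\le Cn^{-1/8}B$. By Eq.~\eqref{first}, the error is again at most $(1+Cn^{-1/8})B$.

This proves (ii). For fixed $\varepsilon$, the last case (or the first, if $\varepsilon=0$) gives $\Bias(\varepsilon)\le B$, which completes the proof of Theorem~\ref{thm:phase}.

\subsection{Homodyne and other Gaussian measurements}
We first bound all estimators for the measurement of Ref.~\cite{ms}, including the bisquare and gamma M-estimators.

\begin{proposition}\label{prop:hom}
Let $0<\varepsilon<1/2$ and $b_{\rm H}=\frac12\Phi^{-1}\big(1/(2-2\varepsilon)\big)\le r$. If each copy is measured by homodyne detection at angle $0$ or $\pi/2$, then every phase estimator has $\Bias(\varepsilon)\ge\arcsin(b_{\rm H}/r)$. Furthermore $b_{\rm H}>b$, and $b_{\rm H}/b\to\sqrt{\pi/2}$ as $\varepsilon\to0$.
\end{proposition}
\begin{proof}
Take $\alpha_\pm=(r^2-b_{\rm H}^2)^{1/2}\pm ib_{\rm H}$. At angle $\pi/2$ the ideal densities $f_\pm$ are normal, with means $\pm b_{\rm H}$ and standard deviation $1/2$. Their total variation distance is $2\Phi(2b_{\rm H})-1=\eta$. Let $\sigma_\pm$ be the pure state whose wave function in this quadrature is $\sqrt{\max(f_\mp-f_\pm,0)/\eta}$. Both contaminated densities then equal $(1-\varepsilon)\max(f_+,f_-)$.

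The two wave functions are real and are mirror images, so their Fourier transforms have the same modulus. Hence the contaminated densities at angle $0$ also agree. The data therefore have the same law for the two phases $\pm\arcsin(b_{\rm H}/r)$, which proves the bound.

Comparing the standard normal mass of the square $[-2b_{\rm H},2b_{\rm H}]^2$ with that of its circumscribed disc gives $\eta^2<1-e^{-4b_{\rm H}^2}$. This is $b_{\rm H}>b$. The limit follows from $b\sim\varepsilon/2$ and $\Phi'(0)=1/\sqrt{2\pi}$.
\end{proof}

Next, call a strategy \emph{Gaussian} if it uses Gaussian ancillas, Gaussian unitaries acting on any of the copies, and homodyne detection, with arbitrary adaptivity and classical processing. On an input with nonnegative Wigner function, such a strategy can be simulated classically from one sample of that function \cite{mari,veitch}. This fact was used for lower bounds on Gaussian tomography in Ref.~\cite{chenmele}.

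We consider the shrinking neighborhoods $\varepsilon=c/\sqrt n$ of robust statistics \cite{rieder}, where both terms of $L_n$ matter. There Theorem~\ref{thm:phase} gives the optimal value $4nr^2\MSE_n\to1+c^2$.

\begin{theorem}\label{thm:gauss}
Fix $r,c>0$. For all $y>0$ and $q\in[0,1]$, every Gaussian strategy satisfies
\begin{equation}\label{gbound}
\liminf_{n\to\infty}4nr^2\,\MSE_n(r,c/\sqrt n)\ge1+c^2(1-q+qy)^2\left(1-c^2q^2\sinh y^2\right).
\end{equation}
For every $c>0$, the right side exceeds $1+c^2$ for some $y,q$. For $c<1$, it is at least $1+c^2(1-c/2)\ln(1/c)$ for some $y,q$.
\end{theorem}
\begin{proof}
Let $\rho_*$ be as in the proof of Theorem~\ref{thm:phase}(i). At the phase-space point $z=r\cos B+(x_1+ix_2)/2$, its Wigner function, as a density in $(x_1,x_2)$, is
\begin{equation}\label{wigner}
\phi(x_1)\phi(x_2)\,e^{-2b^2}\left[(1-\varepsilon)\cosh2bx_2+\frac{\varepsilon}{\eta^2}\left(\cosh2bx_2-\cos2bx_1\right)\right]\ge0 .
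\end{equation}
To see this, displace the pair to $\ket{\pm ib}$. Then $\eta^2P=\psi_++\psi_--e^{-2b^2}(\ket{ib}\bra{-ib}+\ket{-ib}\bra{ib})$. Divided by the Wigner function of the vacuum, that of $\psi_++\psi_-$ is $2e^{-2b^2}\cosh2bx_2$, and that of the operator in parentheses is $2\cos2bx_1$.

For $s=\pm1$ define
\[
\rho_s=(1-q)\,e^{isBN}\rho_*e^{-isBN}+q\left[(1-\varepsilon)\ket r\bra r+\varepsilon\ket{r+isy/2}\bra{r+isy/2}\right].
\]
Then $\rho_s\ge(1-\varepsilon)\ket r\bra r$. Its rotation by $\theta=u/(2r\sqrt n)$, for $u\in\mathbb R$, is thus compatible with the phase $\theta$, and has a nonnegative Wigner function $W_{u,s}$. It suffices to bound the risk of estimating $u$ from $n$ samples of $W_{u,s}$. (Replacing $\hat\theta$ by $\arcsin(\sin\hat\theta)$ gives a real-valued estimate and does not increase the error when $|\theta|\le\pi/2$.)

Now use the coordinates $z=r+(x_1+ix_2)/2$, and put $W_0=\phi(x_1)\phi(x_2)$. Each of $2b$, $2rB$, and $\eta$ equals $c/\sqrt n+O(1/n)$. For fixed $u$, Taylor expansion with Eq.~\eqref{wigner} gives
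\begin{gather*}
W_{u,s}/W_0=1+n^{-1/2}g_{u,s}+O\big(n^{-1}e^{C|x|}\big),\\
g_{u,s}=[u+sc(1-q)]\,x_2+c(1-q)\left(\tfrac12|x|^2-1\right)+cq\left(e^{syx_2-y^2/2}-1\right).
\end{gather*}
Put $k=e^{-y^2/2}\sinh yx_2-yx_2$ and $a=c(1-q+qy)$. Then
\[
g_{u,s}=g_0+(u+sa)x_2+scq\,k ,
\]
where $g_0$ is even in $x_2$ and does not depend on $(u,s)$. The functions $g_0,x_2,k$ are orthogonal in $L^2(W_0)$, and $\|k\|^2=\sinh y^2-y^2$.

Under $W_0$, the log-likelihood ratio of the $n$ samples is $n^{-1/2}\sum_jg_{u,s}(x^{(j)})-\|g_{u,s}\|^2/2+o_P(1)$ \cite[Lemma 25.14]{vdv}. The experiments indexed by $(u,s)$ therefore converge weakly to the observation of two independent normal variables $X_1,X_2$ of unit variance, with means $u+sa$ and $sD$, where $D=cq\|k\|$. By Le Cam's asymptotic minimax theorem \cite{lecam}, the lower limit of the maximal quadratic risks along a weakly convergent sequence of experiments is at least the minimax risk of the limit. In particular, it is at least any Bayes risk in the limit.

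Take $s$ uniform and $u$ independent of it, normal with mean zero and variance $\nu$. Conditioning on $s$ shows that the Bayes risk is
\[
\frac\nu{1+\nu}+\Big(\frac{\nu}{1+\nu}\Big)^2a^2\,\E\,{\rm Var}(s|X_1,X_2).
\]
As $\nu\to\infty$, the variable $X_1$ ceases to carry information on $s$, and this tends to $1+a^2\,\E\,{\rm Var}(s|X_2)$. Since $\E[s|X_2]=\tanh(DX_2)$, we have, with $Z$ standard normal,
\[
\E\,{\rm Var}(s|X_2)=1-\E\tanh(D^2+DZ)\ge1-D^2 ,
\]
because $\tanh$ is odd and $1$-Lipschitz. This proves Eq.~\eqref{gbound}. For the last two claims, take $y=2$ with $q>0$ small, and $q=1$ with $y^2=\ln(1/c)$, respectively.
\end{proof}

\subsection{Discussion}\label{sec:disc}
The observable \eqref{S} explains why robustness costs no efficiency. Near the vacuum it has the same linear response and the same variance as a quadrature, so it is efficient. Its norm equals its standard deviation in the vacuum, so an outlier cannot move its mean by more than $\varepsilon$ standard deviations. For Gaussian measurements, Theorem~\ref{thm:gauss} shows that the excess MSE due to outliers is larger, by a factor that diverges as $c\to0$. This separation holds for a single mode, unlike the many-mode separation of Ref.~\cite{acclm}.

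For the values $\alpha=10+4i$ and $\varepsilon=0.01$ used in Ref.~\cite{ms}, the formulas give an optimal worst-case bias of $4.69\times10^{-4}$~rad, against a lower bound of $5.88\times10^{-4}$~rad for their homodyne measurement. This does not conflict with the small errors reported there. Their outliers were far from the ideal state, while the least favorable ones overlap it.

Finally, the coherent state of maximal fidelity with $\rho$ is not a minimax estimate. Take $\rho=\rho_*$ and let $\varepsilon\to1/2$, so that $b\to\infty$. The maximal fidelity exceeds $1/2$, and $\rho_*$ is supported on the span of two nearly orthogonal coherent states. Any maximizer is therefore within a bounded distance of one of them. Its error for the other is $2b-O(1)$, twice the optimal value.

\section{Conclusion and outlook}\label{sec:con}
We have found the precision limit for the phase of a coherent state mixed with an arbitrary outlier state, together with a single-copy procedure that attains it. We have also found the exact minimax bias for the displacement and the covariance matrix of pure Gaussian states in any number of modes. Both results rest on the inequality \eqref{many}, which constrains all pure states compatible with one mixed state.

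Some questions remain. Our proofs use the purity of the ideal state, so the corresponding limits for thermal ideal states are not covered. The finite-sample bound is proved for coherent states only. We have not shown that the quantum median can be computed, or its measurement implemented, in time polynomial in the number of modes.

\end{document}
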